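\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{criterion}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tU}{\widetilde U}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\title{Unobstructedness of fibre spaces with Calabi--Yau source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon X\to Y$ be a holomorphic map with connected fibres from a compact K\"ahler manifold with $c_1(X)=0$ onto a normal space. We prove that $f$ is always unobstructed, and that its local moduli space has codimension $r=h^1(Y,R^1f_*\OO_X)$ in that of $X$. More generally, for any klt Calabi--Yau pair, singular or not and obstructed or not, the Calabi--Yau deformations to which $f$ extends are cut out by $r$ equations with independent differentials. They include all those along which the pull-back of one K\"ahler class of $Y$ stays of type $(1,1)$.
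\end{abstract}

\maketitle

A compact complex space $X$ has a Kuranishi space $\Def(X)$. A holomorphic map $f\colon X\to Y$ of compact spaces has one too, $\Def(f)$, over which source, target and map all vary \cite{Fl,Bi}. The space or the map is \emph{unobstructed} if its Kuranishi space is smooth. Calabi--Yau manifolds are unobstructed \cite{Bo,Ti,To,R2,Ka}, and our subject is the corresponding statement for their fibrations.

Ran \cite{R1} showed that a map of manifolds is unobstructed if it has the $T^1$-lifting property. That condition is also necessary, so the problem is to know when it holds. For a flat fibration of a Calabi--Yau manifold, with reduced fibres and smooth base, he obtained unobstructedness when the fibre or the base is a curve, or when $R^1f_*\OO_X=0$.

Later work has concentrated on whether $f$ extends to a given deformation of $X$. Koll\'ar \cite{K2} treated elliptic fibrations, allowing log terminal singularities. Matsushita \cite{M} treated Lagrangian fibrations; see \cite{OO} for locally trivial deformations of singular ones. The closest result to ours is due to Bakker, DeVleming, Filipazzi, Laza, Li, Svaldi, Wang and Zhao \cite{B+}. They prove, for $X$ smooth with torsion canonical bundle and $Y$ projective, that $f$ extends whenever the pull-back of an ample line bundle does, and in particular whenever $H^2(\OO_X)=0$. They use $T^1$-lifting for divisors and the Beauville--Bogomolov decomposition.

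In this paper we remove the lifting hypothesis for all fibrations with Calabi--Yau source, and we compute the codimension of $\Def(f)$ in $\Def(X)$. No condition is put on the fibres, and $Y$ may be singular and non-algebraic. (Even for projective $Y$, the space $\Def(f)$ can be larger than the polarized locus studied in \cite{B+}.) The main result, Theorem~\ref{main}, holds for singular klt pairs and for deformations that change the singularities. It therefore also extends the theorems of \cite{B+} to that setting. The proof uses neither $T^1$-lifting nor a product decomposition. We show that every obstruction to extending $f$ satisfies a linear differential equation, and that every solution of this equation already occurs at first order.

\section{Generalities}

A \emph{fibre space} is a holomorphic map $f\colon X\to Y$ of normal connected compact complex spaces with $f_*\OO_X=\OO_Y$. Deformations are flat, over germs $(S,0)$ which need not be reduced. We say that $f$ \emph{extends} to a deformation $\cX/S$ of $X$ if it is the restriction of an $S$-map from $\cX$ to a deformation $\cY/S$ of $Y$. The letters $A,A'$ denote local Artin $\C$-algebras. A surjection $A'\to A$ with kernel $I$ is \emph{small} if $\fm_{A'}I=0$. The following lemma is standard (cf.\ \cite{H,W,R1}).

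\begin{lemma}\label{gen}
Let $f\colon X\to Y$ be a fibre space.

{\rm(i)} $f$ extends to $X_A$ if and only if $f_*\OO_{X_A}\to\OO_Y$ is onto, and then $\OO_{Y_A}=f_*\OO_{X_A}$.

{\rm(ii)} Let $A'\to A$ be small, let $X'$ be a deformation over $A'$, and suppose that $f$ extends to its restriction $X_A$. There is a natural class
\[
\theta(X')\in\Hom(\Omega^1_Y,R^1f_*\OO_X)\otimes I
\]
which vanishes if and only if $f$ extends to $X'$.

{\rm(iii)} For any deformation $\cX/S$ there is a closed subgerm $S_f\subset S$ such that $f$ extends to $\cX\times_ST$ if and only if $T\to S$ factors through $S_f$. For the Kuranishi family, $S_f=\Def(f)$.
\end{lemma}

\begin{proof}
(i) If $f$ extends, then $\OO_{Y_A}\to f_*\OO_{X_A}$ is bijective by induction on the length of $A$. Conversely, suppose that $\mathcal A=f_*\OO_{X_A}$ surjects onto $\OO_Y$. By induction on length, $\mathcal A\otimes_AM\to f_*(\OO_{X_A}\otimes_AM)$ is onto for every finite $A$-module $M$. Hence the right side is an exact functor of $M$, and so coincides with the left side. Thus $\mathcal A$ is flat and $\mathcal A\otimes_A\C=\OO_Y$. Lifting local embedding coordinates of $Y$ to $\mathcal A$ shows that $(Y,\mathcal A)$ is a complex space.

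(ii) Consider the connecting map $\OO_{Y_A}=f_*\OO_{X_A}\to R^1f_*\OO_X\otimes I$. It sends a function to the cocycle of differences of its local lifts to $X'$. It is $A'$-linear, so it factors through $\OO_Y$, and it obeys the chain rule by Taylor's formula. This defines $\theta(X')$, and (i) gives the assertion.

(iii) By (i), the infinitesimal deformations of $f$ form a full subcategory of those of $X$. So a classifying map $\Def(f)\to\Def(X)$ is injective on tangent spaces, hence a closed embedding. Suppose that $f$ extends over an $A'$-point $a'$ of $\Def(X)$, and that the induced $A$-point $a$ lies in $\Def(f)$, where $A'\to A$ is small. By versality, $a$ lifts to an $A'$-point $b'$ of $\Def(f)$ inducing the same extension of $X_A$ as $a'$. The points $a',b'$ differ by an element of $T^1_X\otimes I$, and this group acts freely on the isomorphism classes of extensions of $X_A$. So $a'=b'$. By induction and Krull's theorem, $\Def(f)$ has the stated property. In general, take its inverse image in $S$.
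\end{proof}

We call the classes $\theta(X')$, for $X'$ induced from $\cX/S$, the \emph{obstructions} of the family. Those with $A'=\C[\varepsilon]$ form a linear map
\[
\theta_1\colon T_0S\to\Hom(\Omega^1_Y,R^1f_*\OO_X)
\]
with kernel $T_0S_f$. In place of $T^1$-lifting we use the following criterion, which applies to singular $S$ as well.

\begin{criterion}\label{crit}
Suppose that all obstructions of $\cX/S$ have coefficients in an $r$-dimensional subspace $Z_0\subset\Hom(\Omega^1_Y,R^1f_*\OO_X)$. Then the ideal of $S_f$ is generated by $r$ elements. If moreover $\theta_1(T_0S)=Z_0$, their differentials at $0$ are linearly independent.
\end{criterion}

\begin{proof}
Let $(R,\fm)$ be the local ring of $S$ and $J$ the ideal of $S_f$. By Artin--Rees, $J\cap\fm^k\subset\fm J$ for some $k$. The small extension
\[
A'=R/(\fm J+\fm^k)\to A=R/(J+\fm^k)
\]
then has kernel $I=J/\fm J$. Its obstruction is a linear map $I^*\to Z_0$. If this map killed some $\ell\ne0$, then $f$ would extend over $A'/\ker\ell$, although $J$ has nonzero image in that ring. So $\dim J/\fm J\le r$. Under the second hypothesis $T_0S_f$ has codimension $r$ in $T_0S$, whence the independence.
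\end{proof}

By a \emph{Calabi--Yau pair} we mean a Kawamata log terminal (klt) pair $(X,\Delta)$, where $X$ is a normal connected compact K\"ahler space, $\Delta$ is an effective $\mathbb Q$-divisor, possibly zero, and $N(K_X+\Delta)\sim0$ for some $N\geq1$. Fix such an $N$ and a meromorphic $N$-canonical form $s$ with divisor $-N\Delta$. Put $U=X_{\rm reg}\setminus\operatorname{Supp}\Delta$.

\begin{definition}
A deformation $X_A$ of $X$ is \emph{Calabi--Yau} if there are an open cover $\{X_a\}$ of $X$ and relative $N$-canonical forms $s_a$ on $X_A|_{U\cap X_a}$, lifting $s$, whose ratios $s_b/s_a$ extend to sections of $\OO_{X_A}$ over $X_a\cap X_b$. A deformation over a germ is Calabi--Yau if all its infinitesimal restrictions are.
\end{definition}

This only asks that $N(K+\Delta)$ extend as a line bundle. It holds for all deformations when $\Delta=0$ and $K_X$ is Cartier. It also holds for $\mathbb Q$-Gorenstein deformations when $\Delta=0$, and for locally trivial deformations of any $(X,\Delta)$. We can now state the main result.

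\begin{theorem}\label{main}
Let $(X,\Delta)$ be a Calabi--Yau pair, $f\colon X\to Y$ a fibre space, and $\cX/S$ a Calabi--Yau deformation. Put $r=h^1(Y,R^1f_*\OO_X)$. Then $r\le h^2(X,\OO_X)$, and the following hold.

{\rm(i)} The ideal of $S_f$ in $S$ is generated by $r$ elements.

{\rm(ii)} Suppose that the image of the Kodaira--Spencer map $T_0S\to T^1_X$ contains the classes of all locally trivial first-order deformations of $(X,\Delta)$. Then these $r$ elements have linearly independent differentials. In particular, if $S$ is smooth, then $S_f$ is smooth of codimension $r$.

{\rm(iii)} Suppose that $Y$ has a K\"ahler class $\eta\in H^2(Y,\mathbb R)$ such that $f^*\eta$ maps to zero in $H^2(X,\OO_{X_A})$ for every infinitesimal restriction $X_A$ of $\cX$. Then $S_f=S$.
\end{theorem}

By the exponential sequence, the vanishing in (iii) holds if $f^*\eta$ is the first Chern class of a line bundle on $\cX$. The theorem is proved in \S3.

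\begin{remark}
The klt hypothesis cannot be weakened to log canonical. Let $X$ be the blow-up of $\mathbb P^2$ in the base points of a general pencil of cubics, $f$ its elliptic fibration, and $\Delta$ a smooth fibre. Here $r=h^2(\OO_X)=0$. Moving one of the nine points along $\Delta$ keeps $K+\Delta$ trivial, but $h^0(-K)$ drops to $1$, so $f$ does not extend. Nor can one assert that $S_f$ is smooth for all singular $X$: take for $f$ the identity of one of Gross's obstructed Calabi--Yau varieties \cite{G}.
\end{remark}

\section{Direct images}

In this section $h\colon W\to Y$ is any surjective holomorphic map from a connected compact K\"ahler manifold to a normal space. Put $n=\dim W$, $m=\dim Y$, $d=n-m$ and $\omega=\Omega^n_W$, and fix a K\"ahler form $\kappa$ on $W$. We omit $h^*$ in front of functions, and $g,g'$ denote arbitrary local sections of $\OO_Y$.

Embed a connected open set $V\subset Y$ as a closed subspace of an open set $B\subset\C^q$, with coordinates $y_1,\dots,y_q$. On $h^{-1}(V)$ consider the complex of right $h^{-1}\mathcal D_B$-modules
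\[
C^k=\Omega_W^{n+k}\otimes_{h^{-1}\OO_B}h^{-1}\mathcal D_B=\Omega_W^{n+k}[\partial_1,\dots,\partial_q],
\qquad D=d+\sum_j\partial_j\,dy_j\wedge .
\]
Let $F_pC^k$ consist of the polynomials of degree at most $p+k$. The same formulas with smooth forms define a fine resolution of $C^\bullet$. The modules $M_i=R^ih_*C^\bullet$ are the $\mathcal D$-module direct images of $\omega$. Saito's direct image theorem for K\"ahler morphisms (\cite{S1}, with the proof corrected in \cite[Theorem 1]{S2}) gives the following three facts.
\begin{itemize}
\item[(S1)] The maps $R^ih_*F_pC^\bullet\to M_i$ are injective. Their images are denoted $F_pM_i$.
\item[(S2)] $(M_i,F)$ is a direct sum of filtered modules with strict support. That is, each summand has irreducible support and has no nonzero submodule or quotient with smaller support.
\item[(S3)] For $i\ge0$, wedge product with $\kappa^i$ is a $\mathcal D_B$-linear isomorphism $M_{-i}\to M_i$ taking $F_{p+i}$ onto $F_p$.
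\end{itemize}

Since $F_0C^\bullet=\omega$, we have $F_0M_i=R^ih_*\omega$. Since $F_iC^\bullet$ begins with $\Omega_W^{n-i}$ in degree $-i$, the sheaf $F_iM_{-i}$ is
\[
\cH^i=\{\alpha\in h_*\Omega_W^{n-i}:\ d\alpha=0,\ dg\wedge\alpha=0\text{ for all }g\}.
\]
Thus (S3) gives isomorphisms of $\OO_Y$-modules, defined on all of $Y$,
\begin{equation}\label{lef}
\kappa^i\wedge\colon\ \cH^i\xrightarrow{\ \sim\ }R^ih_*\omega .
\end{equation}
The sheaves $\cH^i$ are torsion-free, and $\alpha\mapsto\kappa^i\wedge\alpha$ maps them to cocycles in the Dolbeault complex. So we recover the theorems of Koll\'ar \cite{K1} and Takegoshi \cite{Ta}:
\begin{equation}\label{split}
R^ih_*\omega\text{ is torsion-free},\qquad Rh_*\omega\simeq\bigoplus_iR^ih_*\omega[-i].
\end{equation}

\begin{definition}
For $\theta\in\Hom(\Omega^1_Y,R^1h_*\omega)$ and a local embedding $V\subset B$, put
\[
\dv\theta=\sum_j\theta(dy_j)\cdot\partial_j\in H^0(B,M_1).
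\]
We call $\theta$ \emph{closed} if $\dv\theta=0$ for every local embedding. Let $Z$ be the space of closed $\theta$.
\end{definition}

Note that $\dv\theta$ is the image of $\theta$ under the action map $M_1\otimes_{\OO_B}T_B\to M_1$, so it does not depend on the coordinates of $B$.

Let $H_0\subset H_1\subset H^0(W,\Omega^{n-2}_W)$ be the subspaces defined by $dg\wedge\sigma=0$ for all $g$, and by $dg\wedge dg'\wedge\sigma=0$ for all $g,g'$, respectively. Global holomorphic forms are closed, so $H_0=H^0(Y,\cH^2)$. By \eqref{lef},
\[
H_1=H_0\oplus P,\qquad P=\{\sigma\in H_1:\ [\kappa^2\wedge\sigma]=0\text{ in }H^0(Y,R^2h_*\omega)\}.
\]
In the next proof, the use of strictness to recover a form from its products with the $dy_j$ is modelled on Kebekus and Schnell \cite{KS}.

\begin{proposition}\label{solve}
Let $\lambda$ be a closed semipositive $(1,1)$-form on $W$, positive outside a proper analytic subset. Then
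\[
\Phi_\lambda(\sigma)(dg)=[\lambda\wedge dg\wedge\sigma]
\]
defines an isomorphism $\Phi_\lambda\colon P\to Z$.
\end{proposition}

\begin{proof}
The class $\dv\Phi_\lambda(\sigma)$ is represented by $D(\lambda\wedge\sigma)$, so $\Phi_\lambda(\sigma)$ is closed.

Suppose $\Phi_\lambda(\sigma)=0$. Near a general point $y\in Y$, with local coordinates $y_1,\dots,y_m$, we can write $dg\wedge\sigma=dy_1\wedge\dots\wedge dy_m\wedge\beta$ with $\beta$ a relative holomorphic $(d-1)$-form, because $\sigma\in H_1$. On the fibre $W_y$ the form $\lambda\wedge\beta$ is $\bar\partial$-exact, so $\int_{W_y}\lambda\wedge\beta\wedge\bar\beta=0$. Positivity gives $\beta|_{W_y}=0$. Hence $\sigma\in H_0\cap P=0$, and $\Phi_\lambda$ is injective.

As $P$ is finite-dimensional, it now suffices to prove surjectivity for $\lambda=\kappa$. Let $\theta\in Z$. By \eqref{lef}, $\theta=\kappa\wedge\alpha$ for a unique homomorphism $\alpha\colon\Omega^1_Y\to\cH^1$. In a local embedding, $\sum\alpha(dy_j)\partial_j$ is a cocycle in $h_*F_2C^{-1}$. Its class in $M_{-1}$ is zero by (S3), since $\theta$ is closed. By (S1) its class in $R^{-1}h_*F_2C^\bullet$ is zero too.

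The complex $F_2C^\bullet$ begins with $\Omega^{n-2}_W$ in degree $-2$. So the hypercohomology spectral sequence shows that the cohomology of $h_*F_2C^\bullet$ in degree $-1$ injects into $R^{-1}h_*F_2C^\bullet$. Therefore, locally on $Y$, there is $\sigma\in h_*\Omega_W^{n-2}$ with $D\sigma=\sum\alpha(dy_j)\partial_j$. This means
\[
d\sigma=0,\qquad dg\wedge\sigma=\alpha(dg)\quad\text{for all }g .
\]
These equations determine $\sigma$ up to an arbitrary section of $\cH^2$. By \eqref{lef}, exactly one solution satisfies $[\kappa^2\wedge\sigma]=0$ in $R^2h_*\omega$. These local solutions glue to an element $\sigma\in P$ with $\Phi_\kappa(\sigma)=\theta$.
\end{proof}

Let $L^2\subset L^1\subset H^2(W,\omega)$ be the Leray filtration. By \eqref{split} its graded pieces are the groups $H^k(Y,R^{2-k}h_*\omega)$. The sesquilinear pairing
\[
H^2(W,\omega)\times H^0(W,\Omega_W^{n-2})\to\C,\qquad(u,\sigma)\mapsto\int_Wu\wedge\bar\sigma ,
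\]
is perfect, by Serre duality and Hodge symmetry.

\begin{proposition}\label{dual}
We have $(L^1)^\perp=H_0$ and $(L^2)^\perp=H_1$. Hence $P$ is perfectly paired with $L^1/L^2=H^1(Y,R^1h_*\omega)$.
\end{proposition}

\begin{proof}
Use a partition of unity $\{\rho_a\}$ on $Y$ to pass from \v Cech to Dolbeault cohomology. A class in $L^k$ is then represented by a sum of forms, each divisible by a product of $k$ of the forms $\bar\partial\rho_a$. Hence $L^1\perp H_0$ and $L^2\perp H_1$. By \eqref{lef}, $\dim H_0$ is the codimension of $L^1$, which proves the first equality.

It remains to show $(L^2)^\perp\subset H_1$. The space $Y$ is an image of a compact K\"ahler manifold, so it has a modification $\mu\colon Y'\to Y$ with $Y'$ a K\"ahler manifold \cite{V}. Blowing up $W$ along smooth centres changes neither $Rh_*\omega$ nor the holomorphic forms, so we may assume $h=\mu h'$ with $h'\colon W\to Y'$ holomorphic. By \eqref{split} for $h'$, the sheaf $R^i\mu_*h'_*\omega$ is a summand of the torsion-free sheaf $R^ih_*\omega$. For $i>0$ it is generically zero, hence zero. Thus $L^2$ is the image of $H^2(Y',h'_*\omega)$.

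Let $\eta'$ be a K\"ahler form on $Y'$ and let $\sigma\in(L^2)^\perp$. Wedge product with $\sigma$ is a homomorphism $\Omega^2_{Y'}\to h'_*\omega$, so $[(h')^*\eta'^2\wedge\sigma]\in L^2$. Therefore
\[
\int_W(h')^*\eta'^2\wedge\sigma\wedge\bar\sigma=0 .
\]
In coordinates orthonormal for $\eta'$ at a point, the integrand is a fixed nonzero constant times $\sum_{j<k}|dy_j\wedge dy_k\wedge\sigma|^2$. So $\sigma\in H_1$.
\end{proof}

\section{Obstructions}

We return to the situation of Theorem~\ref{main}, with $n=\dim X$. Let $\tU$ be a connected component of the unramified covering of $U$ formed by the $N$th roots of $s$. It carries a nowhere vanishing $n$-form $\tau$ with $\tau^N=s$. The covering group $G$ acts on $\tau$ by a character $\chi$, and we denote $\chi$-eigenspaces by a superscript.

Extend $\tU$ to a finite normal cover of $X$ and take an equivariant projective resolution. We get a map $p\colon W\to X$ from a compact K\"ahler manifold, with $E=W\setminus\tU$ a simple normal crossing divisor. We apply \S2 to $h=fp$, with $\kappa$ chosen $G$-invariant and with $\lambda$ the pull-back of a K\"ahler form of $X$.

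\begin{lemma}\label{cover}
We have $(p_*\omega)^\chi=(p_*\omega(E))^\chi=\OO_X\tau$, and $R^ip_*\omega=0$ for $i>0$.
\end{lemma}

\begin{proof}
The klt condition says that $\tau$ is square integrable, so $\tau$ is holomorphic on $W$. A section of $(p_*\omega(E))^\chi$ has the form $\varphi\tau$, with $\varphi$ a holomorphic function on an open part of $U$. At a general point of a component $\{z=0\}$ of $\Delta$, with coefficient $\delta>0$, the form $\tau$ is a unit times $z^{1-\delta}\,\frac{dz}z\wedge dz_2\wedge\dots\wedge dz_n$. So $\varphi$ is meromorphic there, and its order $k$ satisfies $k+1-\delta\ge0$. Thus $k\ge0$, and $\varphi$ is holomorphic by normality. The last assertion follows from \eqref{split} applied to $p$.
\end{proof}

Multiplication by $\tau$ therefore identifies $Rf_*\OO_X$ with $(Rh_*\omega)^\chi$. By \eqref{split} the Leray spectral sequence of $\OO_X$ degenerates. In particular $r\le h^2(\OO_X)$, and $H^2(\OO_Y)$ injects into $H^2(\OO_X)$ with image $(L^2)^\chi$. Taking eigenspaces in Propositions~\ref{solve} and~\ref{dual} gives
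\begin{equation}\label{dim}
Z^\chi\subset\Hom(\Omega^1_Y,R^1f_*\OO_X),\qquad Z^\chi=\Phi_\lambda(P^\chi),\qquad\dim Z^\chi=r .
\end{equation}
Lemma~\ref{cover} and the Leray sequence for $p$ also give injections
\begin{equation}\label{inj}
H^1(W,\omega)^\chi\hookrightarrow H^1(W,\omega(E)),\qquad(R^1h_*\omega)^\chi\hookrightarrow R^1h_*\omega(E).
\end{equation}
Moreover $H^1(W,\omega(E))$ injects into $H^{n+1}(\tU,\C)$, by the degeneration of the logarithmic Hodge spectral sequence \cite{D}.

Let $X'$ be a deformation over $A'$. Its restriction to the manifold $U$ is differentiably trivial. That is, there is an embedding $\OO_{X'}|_U\subset C^\infty_U\otimes A'$, given locally by a Taylor substitution $z\mapsto z+\phi$ with $\phi$ smooth and $\fm_{A'}$-valued. (Over a small extension, the local lifts of such an embedding form a torsor under a fine sheaf.) We fix one and pull it back to $\tU$. Relative holomorphic forms then become smooth $A'$-valued forms, compatibly with $d$ and $\wedge$. Any relative holomorphic $n$-form $\tau'$ thus satisfies
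\begin{equation}\label{top}
d\tau'=0,\qquad dv\wedge\tau'=0\quad\text{for all }v\in\OO_{X'} .
\end{equation}
The next two proofs are instances of the principle that obstructions annihilate cohomology (see \cite{Mn}), applied on the open manifold $\tU$.

\begin{lemma}\label{form}
If $X'$ is a Calabi--Yau deformation, then $\tau$ lifts to a relative holomorphic $n$-form $\tau'$ on all of $\tU$.
\end{lemma}

\begin{proof}
We show that the forms $s_a$ can be multiplied by units of $\OO_{X'}$, congruent to $1$, so as to agree. Their $N$th root is then $\tau'$. By induction we may assume that they agree over $A$, where $A'\to A$ is small. The $N$th roots $\tau'_a$ lifting $\tau$ then satisfy $\tau'_b-\tau'_a=t_{ab}\tau$, for a cocycle $t_{ab}$ of $\OO_X\otimes I$.

On $W$ write $t_{ab}=\psi_b-\psi_a$ with $\psi_a$ smooth and $I$-valued. The forms $\tau'_a-\psi_a\tau$ glue on $\tU$, and their differential is $-\bar\partial\psi_a\wedge\tau$. Up to sign, this form represents $[t_{ab}\tau]\in H^1(W,\omega)^\chi\otimes I$. So that class dies in $H^{n+1}(\tU,\C)\otimes I$, and it is zero by \eqref{inj}. Hence $t_{ab}$ is a coboundary on $X$, which provides the required units.
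\end{proof}

\begin{proposition}\label{closed}
Let $A'\to A$ be small, let $X'$ be a Calabi--Yau deformation over $A'$, and suppose that $f$ extends to $X_A$. Then $\theta=\theta(X')$ lies in $Z^\chi\otimes I$.
\end{proposition}

\begin{proof}
Passing to quotients of $A'$, we may assume $I\cong\C$. Fix a local embedding $V\subset B$, which we are free to shrink.

\emph{Step 1: $\dv\theta$ is represented by a form which is $D$-exact on $\tU\cap h^{-1}(V)$.} Lift the coordinates $y_j$ to $\OO_{Y_A}$, and then, locally on $X$, to functions $y'_{j,a}\in\OO_{X'}$. The cocycle $y'_{j,b}-y'_{j,a}$ represents $\theta(dy_j)$. On $h^{-1}(V)$ write it as $\psi_{j,b}-\psi_{j,a}$, with $\psi_{j,a}$ smooth and $I$-valued. Then
\[
\Theta_j=-\bar\partial\psi_{j,a}\wedge\tau
\]
is a smooth $(n,1)$-form on $h^{-1}(V)$, and $\sum\Theta_j\partial_j$ represents $\pm\dv\theta$.

On $\tU\cap h^{-1}(V)$ the functions $y'_{j,a}-\psi_{j,a}$ glue to a smooth $A'$-valued function $w_j$, congruent to $y_j$ modulo $\fm_{A'}$. Let $\tau'$ be as in Lemma~\ref{form}. By \eqref{top} and $\fm_{A'}I=0$ we have $dw_j\wedge\tau'=\Theta_j$. Put
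\[
Q=\exp\Bigl(\sum_j(w_j-y_j)\partial_j\Bigr).
\]
This is a polynomial in the $\partial_j$, because $\fm_{A'}$ is nilpotent, and $Q\equiv1$ modulo $\fm_{A'}$. Since $d\tau'=0$,
\[
D(Q\tau')=Q\sum_j\bigl((dw_j-dy_j)+dy_j\bigr)\wedge\tau'\,\partial_j
=Q\sum_j\Theta_j\partial_j=\sum_j\Theta_j\partial_j .
\]

\emph{Step 2: reduction to a general point of $Y$.} The sheaf $F_0M_1=R^1h_*\omega$ is torsion-free. By (S2) it lies in the summand of $M_1$ with strict support $V$, and hence so does $\dv\theta$. It therefore suffices to prove $\dv\theta=0$ over a dense Zariski open set $Y^\circ$.

Choose $Y^\circ$ smooth and such that $W$ and all strata of $E$ are submersive over it. Shrinking it, we may assume that the second map in \eqref{inj} is a fibrewise injective map of vector bundles, compatible with base change. Near a point of $Y^\circ$ choose coordinates on $B$ in which $V=\{y_{m+1}=\dots=y_q=0\}$. Then $\dv\theta$ is the image of the class defined with $y_1,\dots,y_m$ alone. So we may assume that $B=V$ is a ball in $Y^\circ$, and we apply Step~1 to this embedding.

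\emph{Step 3.} Now $h$ is submersive. By exactness of the Koszul complex, $C^\bullet$ is quasi-isomorphic to its subcomplex
\[
dy_1\wedge\dots\wedge dy_m\wedge\Omega_W^{d+\bullet}\cong\Omega_{W/V}^{d+\bullet}\simeq h^{-1}\OO_V[d].
\]
This gives the usual identification $M_1=\OO_V\otimes R^{d+1}h_*\C$. Under it, $F_0M_1$ is the Hodge bundle $H^{d,1}$, and $\partial_j$ acts as minus the Gauss--Manin derivative. Let $K$ be the local system with fibres
\[
K_y=\ker\bigl(H^{d+1}(W_y,\C)^\chi\to H^{d+1}(W_y\cap\tU,\C)\bigr).
\]
By Step 1, the class $\dv\theta$ restricts to zero in $H^{d+1}(\tU\cap h^{-1}(V),h^{-1}\OO_V)$. Evaluating at each $y$ shows that $\dv\theta$ is a section of $\OO_V\otimes K$.

Restriction is a morphism of mixed Hodge structures, so $K_y$ is the sum of its Hodge components. Its $(d,1)$-component is zero, because
\[
H^1(W_y,\omega_{W_y})^\chi\hookrightarrow H^1(W_y,\omega_{W_y}(E_y))\hookrightarrow H^{d+1}(W_y\cap\tU,\C).
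\]
The Lefschetz decomposition for $\kappa$ provides a flat Hermitian form on $(R^{d+1}h_*\C)^\chi$ for which the Hodge components are mutually orthogonal and each is definite. Hence $K^\perp$ is a local system with $K\cap K^\perp=0$, and its fibres contain $(H^{d,1})^\chi$. The $\theta(dy_j)$ are thus sections of $\OO_V\otimes K^\perp$, and so are their derivatives. So $\dv\theta$ is a section of both $\OO_V\otimes K$ and $\OO_V\otimes K^\perp$, and it vanishes.
\end{proof}

\begin{proposition}\label{real}
Every element of $Z^\chi$ is the obstruction of a locally trivial first-order deformation of $(X,\Delta)$.
\end{proposition}

\begin{proof}
Let $\sigma\in P^\chi$. For a local function $u\in\OO_X$, Lemma~\ref{cover} allows us to define a holomorphic vector field $\xi_u$ on $X$ by
\[
\xi_u(v)\,\tau=du\wedge dv\wedge\sigma\qquad(v\in\OO_X).
\]
On $\tU$ the contraction of $\tau$ with $\xi_u$ is the closed form $-du\wedge\sigma$. So the Lie derivative of $s$ along $\xi_u$ vanishes. It follows that $\xi_u$ is tangent to each component of $\Delta$, since otherwise that derivative would have a pole there.

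The differences of the local K\"ahler potentials of $X$ are real parts of holomorphic functions $u_{ab}$. The forms $du_{ab}$ make up a cocycle, whose class in $H^1(W,\Omega^1_W)$ is a nonzero constant multiple of $[\lambda]$. So the fields $\xi_{ab}=\xi_{u_{ab}}$ form a cocycle, and gluing by $1+\varepsilon\xi_{ab}$ defines a locally trivial deformation of $(X,\Delta)$. Up to sign, its obstruction sends $dg$ to the class of
\[
\xi_{ab}(g)\,\tau=du_{ab}\wedge dg\wedge\sigma .
\]
The obstruction is therefore $c\,\Phi_\lambda(\sigma)$, with $c\neq0$ independent of $\sigma$. Now use \eqref{dim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(i), (ii)}]
Apply Criterion~\ref{crit} with $Z_0=Z^\chi$. This space has dimension $r$ by \eqref{dim}, and the two hypotheses of the criterion are supplied by Propositions~\ref{closed} and~\ref{real}.
\end{proof}

For the last part we need a lemma.

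\begin{lemma}\label{htwo}
{\rm(i)} For $A'\to A$ small and any deformation $X'$ over $A'$, the map $\iota\colon H^2(\OO_X)\otimes I\to H^2(\OO_{X'})$ is injective.

{\rm(ii)} For any deformation $X_A\to Y_A$ of $f$, the map $H^2(\OO_{Y_A})\to H^2(\OO_{X_A})$ is injective.
\end{lemma}

\begin{proof}
Since klt singularities are rational, $H^1(X,\C)$ and $H^1(\OO_X)$ agree with the same groups on a K\"ahler resolution. So the first surjects onto the second. By induction on length, $H^1(X,A)\to H^1(\OO_{X_A})$ is onto. Hence $H^1(\OO_{X'})\to H^1(\OO_{X_A})$ is onto, which gives (i). Part (ii) follows by induction on length from (i) and the injectivity of $H^2(\OO_Y)\to H^2(\OO_X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(iii)}]
For a deformation $T$ of $Y$ or of $X$, write $e(T)$ for the image of $\eta$ or of $f^*\eta$ in $H^2(\OO_T)$. By induction it suffices to prove $\theta(X')=0$ in the situation of Proposition~\ref{closed}, when $I=\C\varepsilon$ and $e(X')=0$.

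By Propositions~\ref{closed} and~\ref{real}, $\theta(X')$ is the obstruction of the cocycle $\xi_{ab}$ attached to some $\sigma\in P^\chi$. Reglue $X'$ by the automorphisms $1-\varepsilon\xi_{ab}$. This gives another extension $X''$ of $X_A$, with $\theta(X'')=0$. So $f$ extends to a map $X''\to Y''$. By Lemma~\ref{htwo}(ii) we have $e(Y_A)=0$. Hence $e(Y'')$ comes from $H^2(\OO_Y)\otimes I$, and
\begin{equation}\label{ee}
e(X'')\in\iota\bigl(f^*H^2(\OO_Y)\otimes I\bigr).
\end{equation}

We now compute $e(X'')$ directly. Represent $f^*\eta$ by a \v Cech cocycle of constants. Since $e(X')=0$, after refining the cover this cocycle is the coboundary of a cochain $v'_{ab}$ of $\OO_{X'}$. Let $v_{ab}\in\OO_X$ be its reduction. Regluing changes the coboundary by $\pm\varepsilon\xi_{ab}(v_{bc})$, so $e(X'')=\pm\iota[\varepsilon\xi_{ab}(v_{bc})]$. By \eqref{ee} and Lemma~\ref{htwo}(i), the class of
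\[
\xi_{ab}(v_{bc})\,\tau=du_{ab}\wedge dv_{bc}\wedge\sigma
\]
lies in $L^2$.

The $dv_{ab}$ form a cocycle of closed holomorphic $1$-forms on $W$, whose image in $H^2(W,\C)$ is $\pm h^*\eta$. Writing $\eta$ also for a K\"ahler form in this class, we see that their Dolbeault class is $\pm[h^*\eta]$. Thus $[\lambda\wedge h^*\eta\wedge\sigma]\in L^2$. Since $\sigma\in H_1$, Proposition~\ref{dual} gives
\[
\int_W\lambda\wedge h^*\eta\wedge\sigma\wedge\bar\sigma=0 .
\]
At a general point, in coordinates orthonormal for $\eta$, the integrand is a fixed nonzero constant times $\sum_j|dy_j\wedge\sigma|_\lambda^2\,\lambda^n$. So $\sigma\in H_0\cap P=0$, and $\theta(X')=0$.
\end{proof}

\section{Applications}

We begin with the unobstructedness theorem. It contains Theorems 2.3 and 2.4 of \cite{R1} and settles the intermediate dimensions left open there.

\begin{theorem}
Let $X$ be a compact K\"ahler manifold with $c_1(X)=0$ in $H^2(X,\mathbb R)$. Then every fibre space $f\colon X\to Y$ is unobstructed, and
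\[
\dim\Def(f)=h^1(X,T_X)-h^1(Y,R^1f_*\OO_X).
\]
\end{theorem}

\begin{proof}
The bundle $K_X$ is torsion \cite{Be}, and so $\Def(X)$ is smooth \cite{R2}. Apply Lemma~\ref{gen}(iii) and Theorem~\ref{main}(ii) to the Kuranishi family.
\end{proof}

In the same way, unobstructedness passes from singular spaces and from pairs to their fibrations.

\begin{theorem}
Let $(X,\Delta)$ be a Calabi--Yau pair and $f\colon X\to Y$ a fibre space.

{\rm(i)} Suppose that $\Delta=0$ and $K_X$ is Cartier. If $X$ is unobstructed, so is $f$. This applies in particular when $\dim X\ge3$, $K_X\sim0$, $H^1(\OO_X)=0$, and the singularities of $X$ are isolated complete intersections.

{\rm(ii)} Suppose that $X$ is smooth and $\Delta$ has simple normal crossing support. Then the simultaneous deformations of $f$ and of the components of $\Delta$ are unobstructed.

In both cases the fibred locus has codimension $h^1(Y,R^1f_*\OO_X)$ in the Kuranishi space of $(X,\Delta)$.
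\end{theorem}

\begin{proof}
Let $S$ be the Kuranishi space of $X$ in case (i), and that of the locally trivial deformations of $(X,\Delta)$ in case (ii). By Lemma~\ref{gen} the deformations in question are parametrized by $S_f$. By Theorem~\ref{main}(ii) we need only know that $S$ is smooth. In the special case of (i) this is a theorem of Friedman \cite[Theorem 1.6]{Fr}. In case (ii) it is due to Katzarkov, Kontsevich and Pantev \cite{KKP} for projective $X$, and to R.~Zhang for K\"ahler $X$ (see \cite[Theorem 6.1]{C}).
\end{proof}

Next we carry the extension theorems of \cite{B+} over from manifolds to klt pairs. The base is arbitrary, and the family may be a smoothing. (The numerical semiampleness of nef classes announced in \cite{O} bears on the individual fibres in (ii) below. We do not use it.)

\begin{theorem}
Let $\cX/S$ be a Calabi--Yau deformation of a Calabi--Yau pair $(X,\Delta)$.

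{\rm(i)} If $H^2(X,\OO_X)=0$, every fibre space with source $X$ extends to $\cX$.

{\rm(ii)} Let $\cL$ be a line bundle on $\cX$ with $\cL|_X$ semiample. Then the fibre space defined by $\cL|_X$ extends to $\cX$, and a positive multiple of $c_1(\cL)$ is the class of a relatively semiample line bundle.
\end{theorem}

\begin{proof}
In case (i) we have $r=0$. In case (ii), write $\cL^k|_X=f^*H$ with $H$ ample on $Y$. By Theorem~\ref{main}(iii), $f$ extends to a map $\cX\to\cY$. By Lemma~\ref{htwo}(ii), $c_1(H)$ maps to zero in every $H^2(\OO_{Y_A})$. By Grauert's comparison theorem it then maps to zero in $H^2(Y,\OO_\cY)$. So, after shrinking $S$, it is the class of a line bundle on $\cY$. That bundle is ample on $Y$, hence relatively ample. Its pull-back is relatively semiample, with class $kc_1(\cL)$.
\end{proof}

Finally, when the target is a projective space, the map need not be surjective or have connected fibres.

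\begin{theorem}
Let $X$ be a compact K\"ahler manifold with trivial canonical bundle. Then every holomorphic map $\varphi\colon X\to\mathbb P^k$ is unobstructed.
\end{theorem}

\begin{proof}
Let $X\xrightarrow{f}Y\to\mathbb P^k$ be the Stein factorization, and let $H$ be the pull-back of $\OO(1)$ to $Y$. It is ample. As $\mathbb P^k$ is rigid, we must extend a given deformation $\varphi_A\colon X_A\to\mathbb P^k$ over a small extension $A'\to A$. Put $L_A=\varphi_A^*\OO(1)$.

The pair formed by $X$ and a line bundle is unobstructed \cite{LP,Z}, so $(X_A,L_A)$ extends to some $(X',L')$. By Theorem~\ref{main}(iii), $f$ extends to a map $X'\to Y'$. Since $\OO_{Y_A}=f_*\OO_{X_A}$, the map $\varphi_A$ factors through $Y_A$, and $L_A$ is the pull-back of a line bundle $H_A$ lifting $H$.

The obstruction to extending $H_A$ to $Y'$ pulls back to the obstruction for $L_A$, which is zero. As $H^2(\OO_Y)\to H^2(\OO_X)$ is injective, $H_A$ extends. The sections defining $Y_A\to\mathbb P^k$ extend too, because $H^1(Y,H)=H^1(Y,H\otimes f_*\omega_X)=0$ by Koll\'ar's vanishing theorem \cite{K1,Ta}. They define the required extension of $\varphi_A$.
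\end{proof}

\end{document}
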